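\documentclass[a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Entropies and Poisson boundaries beyond rapid decay]{Entropies and Poisson boundaries of random walks beyond rapid decay}
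\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson-Sackaney, de Laat, Samei and Wiersma showed that a stationary action whose Koopman representation is weakly contained in the regular representation has maximal Furstenberg entropy, provided that the group has rapid decay and the walk has finite entropy and finite logarithmic moment. We remove both rapid decay and the moment condition for all acylindrically hyperbolic groups. Under a symmetry assumption on the walk, we do the same for Zariski dense discrete subgroups of semisimple Lie groups, such as $\SL_d(\Z)$ and $\mathrm{Sp}_{2d}(\Z)$. In all these cases, weak containment characterizes amenability of the action.

The same authors asked whether a uniquely stationary model of the Poisson boundary could replace rapid decay. We give a counterexample on a Baumslag--Solitar group. In contrast, such a model always forces the convolution entropy to equal the Avez entropy.
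\end{abstract}

\maketitle

\section{Introduction}

Fix a probability measure $\mu$ on a countable group $G$, and write $W_n=g_1\cdots g_n$ for a product of $n$ independent random elements with law $\mu$. Throughout the article, \emph{$\mu$ is non-degenerate and has finite Shannon entropy}. The Avez entropy $h(G,\mu)=\lim_n H(W_n)/n$ is then the largest possible value of the Furstenberg entropy $h_\mu(X,\xi)$ of a $(G,\mu)$-stationary space, and the Poisson boundary attains it \cite{KV}.

Call a unitary representation \textbf{tempered} if it is weakly contained in the left-regular representation $\lambda_G$. An amenable action has a tempered Koopman representation $\pi_X$, but for non-singular actions the converse is false \cite{AD,MV}. Building on work of Nevo \cite{Nevo}, Anderson-Sackaney, de Laat, Samei and Wiersma found a converse for stationary actions \cite[Theorems 1.1 and 1.2]{ALSW1}. They proved that if $G$ has the property of rapid decay (RD) for a length function $\fL$ and $\mu$ has finite $\log(1+\fL)$-moment, then every stationary space with $\pi_X$ tempered has maximal entropy, and is therefore amenable.

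Their theorem has since been extended to locally compact groups with RD or the Kunze--Stein property, and to Furstenberg discretizations on lattices whose harmonic measure is the rotation-invariant one \cite{ALSW2}. Yao \cite{Yao} developed the entropy framework of \cite{ALSW1} for homogeneous spaces and for subexponential weights. Ma, Tiwari and Yu \cite{MTY} established a subexponential form of RD for cocompact lattices in reductive Lie groups (see Remark \ref{R:subexp}). All these results rest on an estimate for convolution operators, on $G$ or on an ambient group.

Our main cases need no such estimate and no moment condition. Let $\bG$ be a connected semisimple Lie group with finite centre and no compact factors, with Iwasawa subgroup $A$. An automorphism $\theta$ of $\bG$ is \textbf{reversing} if, after composition with an inner automorphism, it inverts every element of $A$. Put $\check\mu(s)=\mu(s^{-1})$, and consider the following conditions.
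\begin{enumerate}[(A)]
\item The group $G$ is acylindrically hyperbolic.
\item The group $G$ is discrete and Zariski dense in $\bG$, and $\theta_*\mu=\check\mu$ for some reversing automorphism $\theta$.
\item The group $G$ has property RD with respect to $\fL$, and
\[
\liminf_{t\to\infty}\ t\,\mu\{s:\log(1+\fL(s))>t\}=0.
\]
\end{enumerate}
Write $\Xi_X(s)=\la\pi_X(s)1,1\ra$.

\begin{thm}[Theorem \ref{T:main}]\label{T:intro-main}
Assume (A), (B) or (C). Every $(G,\mu)$-stationary space $(X,\xi)$ with tempered Koopman representation satisfies
\[
h_\mu(X,\xi)=h(G,\mu)=-2\lim_{n\to\infty}\frac1n\sum_{s\in G}\mu^{*n}(s)\log\Xi_X(s).
\]
\end{thm}

In particular, a stationary action is then amenable exactly when its Koopman representation is tempered (Corollary \ref{C:amenable}).

Condition (A) holds for non-elementary hyperbolic and relatively hyperbolic groups, for most mapping class groups, and for $\mathrm{Out}(\mathbb F_d)$, $d\geq2$; see \cite{Osin}. It also holds for groups such as $\Z*\SL_3(\Z)$, which fail RD. Even for free groups, Theorem \ref{T:intro-main} removes the moment condition of \cite{ALSW1}.

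In $\SL_d(\R)$ the inverse transpose is reversing. Thus (B) covers every transposition-invariant measure on $\SL_d(\Z)$, for example the uniform measure on the elementary matrices. For $d\geq3$, this group fails even the subexponential form of RD. If the Weyl group of $\bG$ contains $-1$, then the identity is reversing, and (B) covers \emph{every symmetric measure}. This applies to $\mathrm{Sp}_{2d}(\Z)$, to Hilbert modular groups, and to all their Zariski dense subgroups.

Condition (C) is weaker than the hypothesis of \cite{ALSW1}. For general groups with RD, the tail condition cannot be deleted (Remark \ref{R:locfin}).

We say that $(G,\mu)$ has a \textbf{unique Poisson boundary realization} if its Poisson boundary has a compact metrizable model carrying only one stationary measure \cite{HK}. In that case, amenable stationary spaces have maximal entropy \cite[Theorem 9.2]{NS}. The introduction of \cite{ALSW1} asks whether this property could replace RD. A positive answer would be the natural general form of Theorem \ref{T:intro-main}, but the answer is negative.

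\begin{thm}[Theorem \ref{T:BS}]\label{T:intro-BS}
For $m\geq128$, the Baumslag--Solitar group $\mathrm{BS}(2,m)$ carries a finitely supported non-degenerate measure with a unique Poisson boundary realization, and a stationary space that has tempered Koopman representation but is not amenable and does not have maximal entropy.
\end{thm}

The situation is different for the convolution entropy $c(G,\mu)$, which is recalled in Section \ref{S:conv}. The equality $c(G,\mu)=h(G,\mu)$ was proved in \cite[Theorem 1.4]{ALSW1} under RD and a moment of positive order.

\begin{thm}[Theorem \ref{T:conv}]\label{T:intro-conv}
We have $c(G,\mu)=h(G,\mu)$ under each of (A), (B) and (C), and whenever $(G,\mu)$ has a unique Poisson boundary realization. In particular, this holds for every Zariski dense discrete subgroup of $\bG$, with no symmetry assumption.
\end{thm}

We do not know whether the symmetry assumption in (B) can also be dropped from Theorem \ref{T:intro-main}. Remark \ref{R:open} isolates the missing inequality.

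The proofs use an invariant $\tau(G,\mu)\leq h(G,\mu)$ that controls the decay of tempered matrix coefficients along the walk (Section \ref{S:tau}). In Section \ref{S:skew}, we bound $\tau$ from below using any compact $G$-space. The bound is the information that a point of the space carries about the future of the walk, plus the information that it carries about the past. For hyperbolic spaces and flag varieties we can classify the points that occur. The final input is the identification of Poisson boundaries under finite entropy by Chawla, Forghani, Frisch and Tiozzo \cite{CFFT1,CFFT2}.

\section{Preliminaries}

\subsection{Entropy of random walks}

Let $\Omega=G^{\Z}$, with coordinates $g_k$, measure $\PP=\mu^{\otimes\Z}$, and shift $T$ given by $g_k\circ T=g_{k+1}$. Symbols such as $g_{\leq0}$ and $g_{[1,n]}$ denote families of coordinates. Put $W_0=e$ and $W_{-n}=g_0^{-1}g_{-1}^{-1}\cdots g_{1-n}^{-1}$. Then $(W_{-n})_{n\geq0}$ is a $\check\mu$-random walk, and $W_{k+n}=W_k\,(W_n\circ T^k)$ for all $k,n\in\Z$. We have $h(G,\check\mu)=h(G,\mu)$ and, by \cite{Der,KV},
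\begin{equation}\label{E:SMB}
-\tfrac1n\log\mu^{*n}(W_n)\longrightarrow h(G,\mu)\quad\text{almost surely.}
\end{equation}

We write $D(\cdot\|\cdot)$ for relative entropy and $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. Relative entropy decreases under measurable maps. It is jointly convex and, on Polish spaces, jointly weakly lower semicontinuous. If $\kappa_u$ is the law of $V$ given $U=u$, then
\begin{equation}\label{E:golden}
I(U;V)=\min_\eta\ \E\, D(\kappa_U\|\eta),
\end{equation}
and the minimum is attained at $\eta=\Law(V)$. If $H(U)<\infty$, then $H(U\mid\fC_k)\to H(U\mid\bigvee_k\fC_k)$ for every increasing sequence of $\sigma$-algebras $\fC_k$.

\subsection{Stationary spaces}

A standard probability $G$-space $(X,\xi)$ is \textbf{stationary} if $\mu*\xi=\xi$. The measure $\xi$ is then quasi-invariant, and the \textbf{Koopman representation} on $L^2(X,\xi)$ is $\pi_X(s)f=(ds\xi/d\xi)^{1/2}f(s^{-1}\cdot)$. The \textbf{Furstenberg entropy} is $h_\mu(X,\xi)=\sum_s\mu(s)D(s\xi\|\xi)$. It satisfies
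\[
h_{\mu^{*n}}(X,\xi)=n\,h_\mu(X,\xi)\qquad\text{and}\qquad h_\mu(X,\xi)\leq h(G,\mu).
\]
A $\mu$-boundary is the Poisson boundary if and only if its entropy equals $h(G,\mu)$; see \cite{KV,FG}.

\subsection{Poisson boundaries}

We use two known descriptions of the boundary. Applied to $\check\mu$, each of them also gives a limit point $\zeta^-$ for $(W_{-n})$, whose law we denote by $\check\nu$. In both cases, $\zeta^\pm=g_1(\zeta^\pm\circ T)$.

\begin{thm}[\cite{MT,CFFT1}]\label{T:knownhyp}
Let $G$ act by automorphisms on a countable connected Gromov hyperbolic graph $Y$ with base vertex $o$. Suppose that the action is non-elementary, i.e.\ that two loxodromic elements have disjoint fixed point sets. Then $W_no$ converges almost surely to a point $\zeta^+\in\partial Y$, whose law $\nu$ is the only stationary measure on $\partial Y$. If some loxodromic element is WPD, then $(\partial Y,\nu)$ is the Poisson boundary.
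\end{thm}

Every countable acylindrically hyperbolic group has such an action, with a WPD element, on one of its Cayley graphs \cite{Osin}.

Let $P=MAN$ be a minimal parabolic subgroup of $\bG$. We regard $\fF=\bG/P$ as the set of minimal parabolic subgroups, and write $g\cdot Q=gQg^{-1}$.

\begin{thm}[\cite{GR,GM,BQ,CFFT2}]\label{T:knownflag}
Let $G$ be discrete and Zariski dense in $\bG$. There is only one stationary measure $\nu$ on $\fF$, and it vanishes on proper algebraic subvarieties. Almost surely, $W_n\nu$ converges to a point mass $\delta_{\zeta^+}$. The space $(\fF,\nu)$ is the Poisson boundary.
\end{thm}

\section{Tempered entropy of random walks}\label{S:tau}

For $n\geq1$, let
\[
F_n=\inf_Z\ \bigl[I(W_n;Z)+I(W_n;W_n^{-1}Z)\bigr],
\]
where $Z$ runs over all $G$-valued random variables coupled with $W_n$. We always realize $Z$ on an extension of $\Omega$ in such a way that $Z$ and $\omega\in\Omega$ are conditionally independent given $W_n$. If a function $U$ of $\omega$ determines $W_n$, then
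\begin{equation}\label{E:suff}
I(U;Z)=I(W_n;Z),\qquad I(U;W_n^{-1}Z)=I(W_n;W_n^{-1}Z).
\end{equation}

\begin{lem}
The sequence $(F_n)$ is superadditive, and $0\leq F_n\leq H(W_n)$.
\end{lem}

\begin{proof}
The choice $Z=W_n$ gives the upper bound. Write $W_{n+l}=UV$ with $U=W_n$, and let $Z$ be coupled with $W_{n+l}$. Put $Z'=U^{-1}Z$ and $Z''=V^{-1}Z'$. As $U$ and $V$ are independent, \eqref{E:suff} and the chain rule give
\begin{align*}
I(UV;Z)&=I(U;Z)+I(V;Z,U)\geq I(U;Z)+I(V;Z'),\\
I(UV;Z'')&=I(V;Z'')+I(U;Z'',V)\geq I(V;Z'')+I(U;Z').
\end{align*}
The right-hand sides add up to at least $F_n+F_l$.
\end{proof}

\begin{defn}
The \textbf{tempered entropy} of the $\mu$-random walk is
\[
\tau(G,\mu)=\lim_{n\to\infty}F_n/n=\sup_nF_n/n\in[0,h(G,\mu)].
\]
\end{defn}

A related minimal entropy problem for measures on $G$ was studied by Sayag and Shalom \cite{SS}.

\subsection{Decay of matrix coefficients}

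Let $\fA$ be the set of functions
\[
\Phi_{\eta,\eta'}(s)=\sum_{z\in G}\sqrt{\eta(z)\,\eta'(s^{-1}z)},
\]
where $\eta$ and $\eta'$ are probability measures on $G$. These are the matrix coefficients of $\lambda_G$ at non-negative unit vectors, so they take values in $[0,1]$. Let $\overline\fA$ be the closure of $\fA$ under pointwise convergence. It is compact and metrizable.

\begin{prop}\label{P:variational}
For every $n$,
\[
F_n=\inf_{\Phi\in\fA}\E[-2\log\Phi(W_n)]=\inf_{\Phi\in\overline\fA}\E[-2\log\Phi(W_n)].
\]
Moreover, if $\pi$ is tempered and $u$ is a unit vector, then
\[
\E\bigl[-2\log|\la\pi(W_n)u,u\ra|\bigr]\geq F_n.
\]
\end{prop}

\begin{proof}
A coupling is the same as a family of laws $\kappa_s$ for $Z$ given $W_n=s$. By \eqref{E:golden},
\[
F_n=\inf_{\eta,\eta'}\ \inf_{(\kappa_s)}\ \sum_s\mu^{*n}(s)\bigl[D(\kappa_s\|\eta)+D(\kappa_s\|s\eta')\bigr].
\]
Put $\Phi=\Phi_{\eta,\eta'}$. If $\Phi(s)=0$, the bracket is infinite. Otherwise it equals $2D(\kappa_s\|\kappa_s^*)-2\log\Phi(s)$, where $\kappa_s^*(z)=\sqrt{\eta(z)\eta'(s^{-1}z)}/\Phi(s)$. Minimizing over $\kappa_s$ proves the first equality.

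Suppose that $\Phi_j\in\fA$ converge pointwise to $\Phi$. The function $\Phi_*=\sqrt{\mu^{*n}}=\Phi_{\mu^{*n},\delta_e}$ belongs to $\fA$. Since $(x,y)\mapsto\sqrt{xy}$ is concave, $(1-\varepsilon)\Phi_j+\varepsilon\Phi_*$ is dominated by a member of $\fA$ for each $\varepsilon\in(0,1)$. Hence
\[
F_n\leq\E\bigl[-2\log\bigl((1-\varepsilon)\Phi_j+\varepsilon\Phi_*\bigr)(W_n)\bigr].
\]
The integrand lies between $0$ and $-2\log(\varepsilon\Phi_*(W_n))$, which is integrable because $H(W_n)<\infty$. Dominated convergence yields $F_n\leq\E[-2\log\Phi(W_n)]-2\log(1-\varepsilon)$. Letting $\varepsilon\to0$ proves the second equality.

Finally, $\la\pi(\cdot)u,u\ra$ is a pointwise limit of finite sums $\sum_i\la\lambda_G(\cdot)u_i,u_i\ra$ with $\sum_i\|u_i\|^2=1$. By Cauchy--Schwarz, the modulus of such a sum is at most $\Phi_{\eta,\eta}$, where $\eta=\sum_i|u_i|^2$. By compactness, $|\la\pi(\cdot)u,u\ra|$ is dominated by a member of $\overline\fA$.
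\end{proof}

\subsection{Groups with rapid decay}

Recall that $G$ has \textbf{property RD} with respect to $\fL$ if there are $C,d>0$ with $\|\lambda_G(f)\|\leq C\|(1+\fL)^df\|_2$ for all $f\in\mathbb C[G]$. The next proposition adapts the argument of \cite{ALSW1}.

\begin{prop}\label{P:RD}
Suppose that there are sets $B_j\subseteq G$, constants $C_j\geq1$ and integers $n_j\to\infty$ such that $\mu^{*n_j}(B_j)\to1$, $\log C_j=o(n_j)$, and $\|\lambda_G(f)\|\leq C_j\|f\|_2$ for all $f\in\mathbb C[G]$ supported in $B_j$. Then $\tau(G,\mu)=h(G,\mu)$. In particular, this holds under (C).
\end{prop}

\begin{proof}
Let $\Phi\in\fA$ and $n=n_j$. By duality, $\sum_{s\in B_j}\Phi(s)^2\leq C_j^2$. Therefore
\[
\PP\bigl(W_n\in B_j,\ \Phi(W_n)^2>nC_j^2\mu^{*n}(W_n)\bigr)\leq1/n.
\]
Fix $\varepsilon>0$. By \eqref{E:SMB}, we have $-2\log\Phi(W_n)\geq n(h(G,\mu)-\varepsilon)-\log(nC_j^2)$ with probability tending to $1$, uniformly in $\Phi$. Since $\Phi\leq1$, Proposition \ref{P:variational} gives $\tau(G,\mu)\geq h(G,\mu)-\varepsilon$.

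Under (C), choose $t_j\to\infty$ such that $p_j=\mu\{\log(1+\fL)>t_j\}$ satisfies $t_jp_j\to0$. Then choose $n_j$ with $t_j/n_j\to0$ and $n_jp_j\to0$. The ball $B_j=\{\fL\leq n_je^{t_j}\}$ has $\mu^{*n_j}(B_j)\geq1-n_jp_j$, and RD gives $\log C_j=O(t_j+\log n_j)$.
\end{proof}

\begin{rem}\label{R:subexp}
Proposition \ref{P:RD} also applies if $\mu$ has finite first moment and the best constant on the ball of radius $R$ is $e^{o(R)}$. By \cite[Theorem 1.3]{MTY}, this covers all measures with finite first moment on cocompact lattices in $\bG$.
\end{rem}

\section{Forward and backward entropy}\label{S:skew}

Let $K$ be a standard Borel $G$-space, and define $S(\omega,b)=(T\omega,g_1^{-1}b)$ on $\Omega\times K$. The second coordinate of $S^k(\omega,b)$ is $b_k=W_k^{-1}b$. A \textbf{lift} is a probability measure $\mathsf m$ on $\Omega\times K$ with first marginal $\PP$. Its \textbf{forward} and \textbf{backward entropies} are
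\[
I^+(\mathsf m)=I(g_1;b\mid g_{\leq0}),\qquad I^-(\mathsf m)=I(g_0;b\mid g_{\geq1}).
\]
Quantities of this kind appear, for Oseledets flags, in the work of Ledrappier and Lessa \cite{LL}. If $\mathsf m$ is $S$-invariant, the chain rule gives
\begin{equation}\label{E:linear}
I(g_{[1,n]};b\mid g_{\leq0})=nI^+(\mathsf m),\qquad I(g_{[1-n,0]};b\mid g_{\geq1})=nI^-(\mathsf m).
\end{equation}
A measurable map $\beta:\Omega\to K$ is \textbf{equivariant} if $\beta=g_1(\beta\circ T)$. Its graph carries an invariant lift, whose entropies we denote by $I^\pm(\beta)$. In Theorems \ref{T:knownhyp} and \ref{T:knownflag}, the point $\zeta^+$ depends only on $g_{\geq1}$, and its law given $g_1$ is $g_1\nu$. Hence $I^+(\zeta^+)$ is the $\mu$-entropy of $\nu$. Likewise, $I^-(\zeta^-)$ is the $\check\mu$-entropy of $\check\nu$.

\begin{thm}\label{T:compact}
For every non-empty compact metrizable $G$-space $K$, there is an invariant lift $\mathsf m$ with $I^+(\mathsf m)+I^-(\mathsf m)\leq\tau(G,\mu)$.
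\end{thm}

\begin{proof}
For any lift, $I^+$ is the relative entropy of $\Law(g_1,b,g_{\leq0})$ with respect to $\mu\otimes\Law(b,g_{\leq0})$. Thus $I^+$ is convex and weakly lower semicontinuous on the set of lifts, and so is $I^-$. The set of lifts is tight and closed, hence compact.

Fix $x_0\in K$. Given $n$, choose $Z$ that attains $F_n$ up to an error of at most $1$. Put $Z_k=W_k^{-1}Z$ and $\mathsf m_{n,k}=\Law(T^k\omega,Z_kx_0)$, so that $S_*\mathsf m_{n,k}=\mathsf m_{n,k+1}$. Given $g_{<k}$, the variables $Z$ and $Z_{k-1}$ determine each other. Given $g_{>k}$, so do $Z_n$ and $Z_k$. By \eqref{E:suff},
\begin{align*}
I(W_n;Z)&=I(g_{\leq n};Z)\geq\sum_{k=1}^nI(g_k;Z_{k-1}\mid g_{<k})\geq\sum_{k=1}^nI^+(\mathsf m_{n,k-1}),\\
I(W_n;Z_n)&=I(g_{\geq1};Z_n)\geq\sum_{k=1}^nI(g_k;Z_k\mid g_{>k})\geq\sum_{k=1}^nI^-(\mathsf m_{n,k}).
\end{align*}
Let $\mathsf m_n=\frac1n\sum_{k=0}^{n-1}\mathsf m_{n,k}$. By convexity, $I^+(\mathsf m_n)+I^-(S_*\mathsf m_n)\leq(F_n+1)/n$. Also, $\|S_*\mathsf m_n-\mathsf m_n\|\leq2/n$ and $S$ is continuous. Any limit point of $(\mathsf m_n)$ has the required properties.
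\end{proof}

\begin{lem}\label{L:mixture}
Let $\mathsf m$ be an invariant lift, and let $J$ be an $S$-invariant random variable with finitely many values. Let $\beta^j$ be equivariant maps such that $\beta^j(\omega)$ is a Borel function of $b$ on the event $\{J=j\}$. Then
\[
I^+(\mathsf m)+I^-(\mathsf m)\geq\min_j\bigl[I^+(\beta^j)+I^-(\beta^j)\bigr].
\]
\end{lem}

\begin{proof}
The function $\mathsf m(J=j\mid\omega)$ is $T$-invariant, so it equals a constant $p_j$. Thus $J$ is independent of $\omega$. By \eqref{E:linear},
\[
nI^+(\mathsf m)\geq I(g_{[1,n]};b\mid g_{\leq0},J)-H(J)\geq n\sum_jp_jI^+(\beta^j)-H(J).
\]
Hence $I^+(\mathsf m)\geq\sum_jp_jI^+(\beta^j)$. The same argument applies to $I^-$.
\end{proof}

\subsection{Acylindrically hyperbolic groups}

\begin{thm}\label{T:hyp}
For every non-elementary action as in Theorem \ref{T:knownhyp},
\[
\tau(G,\mu)\geq\min\{h_\mu(\partial Y,\nu),\,h_{\check\mu}(\partial Y,\check\nu)\}.
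\]
In particular, $\tau(G,\mu)=h(G,\mu)$ under (A).
\end{thm}

\begin{proof}
As in \cite{MT}, let $K$ be the horofunction compactification of the vertex set. This is the pointwise closure of the functions $d(\cdot,y)-d(o,y)$, with the action $(su)(z)=u(s^{-1}z)-u(s^{-1}o)$. It is compact and metrizable. The Gromov product extends continuously and $G$-invariantly to $u\in K$ by
\[
(z|u)_x=\tfrac12\bigl(d(x,z)+u(x)-u(z)\bigr),
\]
and it satisfies
\begin{equation}\label{E:gromov}
(x'|u)_x+(x|u)_{x'}=d(x,x').
\end{equation}
The hyperbolicity inequality $(z|z')_o\geq\min\{(z|u)_o,(z'|u)_o\}-\delta$ passes to the limit. So if $(z_n|u)_o\to\infty$, then $z_n$ converges to a point $\phi(u)\in\partial Y$ that depends only on $u$. The partially defined map $\phi$ is Borel and commutes with the action.

Let $\mathsf m$ be an invariant lift. Put $x_n=W_no$ and $R=\sup_{n\in\Z}(x_n|b)_o$, so that $R\circ S^k=\sup_n(x_n|b)_{x_k}$. By Poincar\'e recurrence, almost every point with $R\leq C$ satisfies $R\circ S^k\leq C$ for infinitely many $k>0$. For these $k$, \eqref{E:gromov} gives $d(o,x_k)\leq2C$. But $d(o,x_k)\to\infty$, so $R=\infty$ almost surely.

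It follows that $\phi(b)\in\{\zeta^+,\zeta^-\}$ almost surely, and the event $\{\phi(b)=\zeta^+\}$ is invariant. Lemma \ref{L:mixture} gives $I^+(\mathsf m)+I^-(\mathsf m)\geq\min\{I^+(\zeta^+),I^-(\zeta^-)\}$. Now apply Theorem \ref{T:compact}. Under (A), both terms in the minimum equal $h(G,\mu)$ by Theorem \ref{T:knownhyp}.
\end{proof}

\subsection{Subadditivity of the forward entropy}

In higher rank there are invariant lifts that mix the past and the future. We handle them with the following inequality. Its proof is a version of the conservation law for directed information \cite{MM}.

\begin{prop}\label{P:subadd}
Equivariant maps $\beta$ and $\beta'$ to standard Borel $G$-spaces satisfy
\[
I^+\bigl((\beta,\beta')\bigr)\leq I^+(\beta)+I^+(\beta').
\]
\end{prop}

\begin{proof}
Let $\fP_k=\sigma(g_{\leq k})$ and $\fC_k=\fP_k\vee\sigma(\beta'\circ T^k)$. By the chain rule, it suffices to prove that
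\begin{equation}\label{E:monotone}
I(g_1;\beta\mid\fC_0)\leq I(g_1;\beta\mid\fP_0).
\end{equation}
Fix a Borel function $\alpha$ with finitely many values on the target of $\beta$, and put $a_k=\alpha(\beta\circ T^k)$. Let $(\fD_k)$ be either $(\fP_k)$ or $(\fC_k)$. In both cases $\fD_k=\fD_{k-1}\vee\sigma(g_k)$, and $\fD_k$ is the shift of $\fD_0$.

We expand $H(g_{[1,n]},a_{[0,n]}\mid\fD_0)$ in two ways. Revealing the variables in the order $a_0,g_1,a_1,g_2,\dots$ and using stationarity, we obtain
\[
H(a_0\mid\fD_0)+\sum_{k=1}^n\bigl[H(g_1\mid\fD_0,a_{[1-k,0]})+H(a_1\mid\fD_1,a_{[1-k,0]})\bigr].
\]
Revealing all the $g_k$ first, we obtain $nH(g_1\mid\fD_0)+H(a_{[0,n]}\mid\fD_n)$. The last term is at most $\sum_{k=0}^nH(a_0\mid\fP_k)$. This is $o(n)$, because $a_0$ is a function of $\omega$. Dividing by $n$ and passing to the limit, we find
\[
I(g_1;a_{\leq0}\mid\fD_0)=H(a_1\mid\fD_1,a_{\leq0}).
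\]
The right-hand side can only decrease when $\fP_1$ is replaced by $\fC_1$. Moreover, $a_{\leq0}$ is determined by $\beta$ and $g_{\leq0}$. Therefore
\[
I(g_1;a_0\mid\fC_0)\leq I(g_1;a_{\leq0}\mid\fC_0)\leq I(g_1;a_{\leq0}\mid\fP_0)\leq I(g_1;\beta\mid\fP_0).
\]
The supremum over $\alpha$ gives \eqref{E:monotone}.
\end{proof}

\subsection{Discrete subgroups of semisimple Lie groups}

Let $G$ be discrete and Zariski dense in $\bG$. Let $w_0$ be the longest element of the Weyl group, and put $P^-=w_0\cdot P$, so that $P\cap P^-=MA$. The points $\zeta^+$ and $\zeta^-$ are independent, and $\nu$ vanishes on proper subvarieties. Hence they are almost surely opposite, and there is a measurable map $\gamma:\Omega\to\bG$ with $(\zeta^+,\zeta^-)=(\gamma\cdot P,\gamma\cdot P^-)$. We have
\[
c_n:=\gamma^{-1}W_n(\gamma\circ T^n)\in MA.
\]
For each $w$ in the Weyl group, $MA$ fixes $w\cdot P$. So $\beta^w=\gamma w\cdot P$ is an equivariant map, and it does not depend on the choice of $\gamma$.

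\begin{lem}\label{L:flags}
For every invariant lift on $\Omega\times\fF$, there is an $S$-invariant random element $J$ of the Weyl group such that $b=\beta^J(\omega)$ almost surely.
\end{lem}

\begin{proof}
Put $y=\gamma^{-1}\cdot b$, so that $y\circ S^n=c_n^{-1}\cdot y$. By Poincar\'e recurrence, almost every point admits $n_j\to\infty$ such that $\gamma_j:=\gamma\circ T^{n_j}\to\gamma$ and $c_{n_j}^{-1}\cdot y\to y$. Write $c_{n_j}=a_jm_j$ with $a_j\in A$ and $m_j\in M$. Since $M$ is compact, we may assume that $m_j\to m$.

We claim that $\alpha(\log a_j)\to\infty$ for each positive root $\alpha$. The measures $\nu_j=m_j\gamma_j^{-1}\nu$ converge to $m\gamma^{-1}\nu$, which vanishes on proper subvarieties. On the other hand,
\[
a_j\nu_j=\gamma^{-1}W_{n_j}\nu\longrightarrow\delta_P.
\]
Parametrize the open cell by $V\mapsto\exp(V)\cdot P$, where $V$ ranges over the sum of the negative root spaces. Let $O_r$ be the open set on which the component $V_{-\alpha}$ has norm greater than $r$. For some $r>0$, we have $\nu_j(O_r)>1/2$ for all large $j$. The element $a_j$ multiplies $V_{-\alpha}$ by $e^{-\alpha(\log a_j)}$. If $\alpha(\log a_j)\leq C$ along a subsequence, then $a_j\nu_j(O_{re^{-C}})>1/2$ along it. This is impossible, since $O_{re^{-C}}$ avoids a neighbourhood of $P$. The claim follows.

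By the Bruhat decomposition, $y=uw\cdot P$ for some $u\in N$ and some $w$. The claim gives $c_{n_j}^{-1}uc_{n_j}\to e$, and hence $c_{n_j}^{-1}\cdot y\to w\cdot P$. So $y=w\cdot P$. Put $J=w$. It is invariant because $c_1$ fixes $w\cdot P$.
\end{proof}

\begin{thm}\label{T:flag}
Under (B), we have $\tau(G,\mu)=h(G,\mu)$.
\end{thm}

\begin{proof}
By Theorem \ref{T:compact} and Lemmas \ref{L:mixture} and \ref{L:flags}, it suffices to show that for every $w$,
\begin{equation}\label{E:key}
I^+(\beta^w)+I^-(\beta^w)\geq h(G,\mu).
\end{equation}
The pair $(w\cdot P,ww_0\cdot P)$ has stabilizer $MA$. Hence $(\beta^w,\beta^{ww_0})$ determines $\gamma MA$, and in particular it determines $\zeta^+$. By Proposition \ref{P:subadd} and Theorem \ref{T:knownflag},
\begin{equation}\label{E:opposite}
I^+(\beta^w)+I^+(\beta^{ww_0})\geq I^+(\zeta^+)=h(G,\mu).
\end{equation}
It remains to prove that $I^+(\beta^{ww_0})=I^-(\beta^w)$.

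Define $\omega^*$ by $g_k(\omega^*)=\theta(g_{1-k}(\omega))^{-1}$. Since $\theta_*\mu=\check\mu$, the map $\omega\mapsto\omega^*$ preserves $\PP$. Also, $W_n(\omega^*)=\theta(W_{-n}(\omega))$ for all $n\in\Z$. The automorphism $\theta$ acts on $\fF$, and it exchanges $\nu$ and $\check\nu$ by uniqueness. Therefore $\zeta^\pm(\omega^*)=\theta(\zeta^\mp(\omega))$.

Choose $k\in\bG$ such that $\vartheta=k\theta(\cdot)k^{-1}$ inverts $A$. Then $\vartheta(P)=P^-$. Moreover, $\vartheta$ acts trivially on the Weyl group, since $-1$ commutes with every linear map. With $\gamma^*=k^{-1}\vartheta(\gamma(\omega))$, we get
\[
\theta(\beta^w(\omega))=\gamma^*ww_0\cdot P\qquad\text{for all }w.
\]
The cases $w=w_0$ and $w=e$ show that $\gamma^*\in\gamma(\omega^*)MA$. Thus $\beta^{ww_0}(\omega^*)=\theta(\beta^w(\omega))$. Computing $I^+(\beta^{ww_0})$ in the variable $\omega^*$ now gives $I(g_0;\beta^w\mid g_{\geq1})=I^-(\beta^w)$.
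\end{proof}

\begin{rem}\label{R:open}
Symmetry enters only after \eqref{E:opposite}. For arbitrary $\mu$, inequality \eqref{E:opposite} and its time reversal show that \eqref{E:key} holds on average over $w$ and $ww_0$. To remove $\theta$ from (B), it would be enough to prove \eqref{E:key} for each $w$ separately. We have not been able to do this.
\end{rem}

\section{Poisson boundaries and stationary spaces}

\subsection{Tempered Koopman representations}

\begin{thm}\label{T:main}
Let $(X,\xi)$ be a $(G,\mu)$-stationary space with $\pi_X$ tempered. Then $h_\mu(X,\xi)\geq\tau(G,\mu)$. If (A), (B) or (C) holds, then
\[
h_\mu(X,\xi)=h(G,\mu)=-2\lim_{n\to\infty}\frac1n\sum_{s\in G}\mu^{*n}(s)\log\Xi_X(s).
\]
\end{thm}

\begin{proof}
Jensen's inequality gives $-2\log\Xi_X(s)\leq D(s\xi\|\xi)$. Together with Proposition \ref{P:variational}, this yields
\[
\frac{F_n}{n}\leq-\frac2n\sum_s\mu^{*n}(s)\log\Xi_X(s)\leq h_\mu(X,\xi)\leq h(G,\mu).
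\]
The left-hand side tends to $\tau(G,\mu)$. Under (A), (B) and (C), this equals $h(G,\mu)$ by Theorem \ref{T:hyp}, Theorem \ref{T:flag} and Proposition \ref{P:RD}, respectively.
\end{proof}

\begin{cor}\label{C:amenable}
Under (A), (B) or (C), the following properties of a $(G,\mu)$-stationary space $(X,\xi)$ are equivalent:
\begin{enumerate}[(i)]
\item it is a measure-preserving extension of the Poisson boundary;
\item it is amenable in Zimmer's sense;
\item its Koopman representation is tempered;
\item its Furstenberg entropy equals $h(G,\mu)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{T:main} gives (iii)$\Rightarrow$(iv). As noted in \cite{ALSW1}, the other implications hold for every group: (iv)$\Rightarrow$(i) is \cite[Theorem 4.4]{FG}, (i)$\Rightarrow$(ii) follows from \cite{Zimmer} and \cite[Corollary C]{AEG}, and (ii)$\Rightarrow$(iii) is \cite[Theorem 4.3.1]{AD}.
\end{proof}

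\begin{rem}\label{R:locfin}
Property RD and finite entropy alone are not enough. Let $G=\bigcup_nS_n$ be the group of finitary permutations. For $s\neq e$, put $\fL(s)=n!$, where $n$ is least with $s\in S_n$, and put $\fL(e)=0$. This is a length function with $(1+\fL)^{-1}\in\ell^2(G)$, so $G$ has RD. Since $G$ is ICC, it carries a non-degenerate measure of finite entropy with $h(G,\mu)>0$ \cite{FHTV}. As $G$ is amenable, the one-point space satisfies (ii) and (iii), but it does not satisfy (iv).
\end{rem}

\subsection{Unique Poisson boundary realizations do not suffice}

Fix $m\geq128$, and let $G=\mathrm{BS}(2,m)=\la a,t\mid a^mt=ta^2\ra$. Let $\mu$ be the uniform measure on
\[
\Sigma=\{a^it:-1\leq i\leq m-2\}\cup\{t^{-1},at^{-1}\}.
\]
It is non-degenerate, since $a^{\pm1}=(a^{\pm1}t)t^{-1}$. Let $\fT$ be the Bass--Serre tree, with vertex set $G/\la a\ra$ and base vertex $o=\la a\ra$, and write $|x|=d(o,x)$. The neighbours of $go$ are the $m+2$ vertices $gso$ with $s\in\Sigma$. We call the $m$ neighbours $ga^ito$ \emph{upper}, and the other two \emph{lower}.

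\begin{thm}\label{T:BS}
The pair $(G,\mu)$ has a unique Poisson boundary realization. Nevertheless, there is a stationary space $(X,\xi)$ such that $\pi_X$ is tempered, $h_\mu(X,\xi)<h(G,\mu)$, and the action is not amenable.
\end{thm}

The space $X$ consists of random orientations of $\fT$, as studied in \cite{AIM}. We build a stationary measure on it by the second moment method for multiplicative cascades \cite{KP}. Poisson boundaries of these groups are known \cite{CS}, but we include the short argument for our measure.

\begin{proof}
\emph{Step 1: the Poisson boundary.} The process $W_no$ is the simple random walk on $\fT$, so it has speed $\ell=m/(m+2)$. Its hitting measure $\nu$ is the uniform measure on $\partial\fT$ seen from $o$. For $s\in\Sigma$, the derivative $ds\nu/d\nu$ equals $m+1$ on the ends beyond $so$, and $(m+1)^{-1}$ elsewhere. Hence $h_\mu(\partial\fT,\nu)=\ell\log(m+1)$. The axes of $t$ and $ata^{-1}$ meet only at $o$, so $\nu$ is the only stationary measure on $\partial\fT$ by Theorem \ref{T:knownhyp}.

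For a vertex $x$, let $\sigma(x)$ be the product of elements of $\Sigma$ that traces the geodesic from $o$ to $x$. Write $W_n=\sigma(W_no)a^{k_n}$. For $s\in\Sigma$ and $k\in\Z$, the defining relation gives $a^ks=s'a^{k'}$ with $s'\in\Sigma$ and $|k'|\leq r(s)|k|+m$. Here $r(s)=2/m$ if $so$ is an upper neighbour of $o$, and $r(s)=m/2$ otherwise. A backtracking step contributes a further factor from the finite set $\Sigma^2\cap\la a\ra$. So there is a constant $C$ with $|k_{n+1}|\leq r(g_{n+1})|k_n|+C$. Since
\[
\E\,r(g_1)^{1/2}=\frac{2\sqrt{2m}}{m+2}<1,
\]
the sequence $\E|k_n|^{1/2}$ is bounded, and therefore so is $H(k_n)$. It follows that
\[
H(W_n)\leq H(W_no)+O(1)\leq\E|W_no|\,\log(m+1)+O(\log n).
\]
Thus $h(G,\mu)=\ell\log(m+1)$, and the $\mu$-boundary $(\partial\fT,\nu)$ is the Poisson boundary.

\emph{Step 2: the stationary space.} Let $X$ be the compact space of all ways to direct the edges of $\fT$. For a vertex or end $x$, let $\eta_x$ be the product measure under which each edge points towards $x$ with probability $m/(m+1)$. Then $s\eta_x=\eta_{sx}$, so
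\[
\xi=\int_{\partial\fT}\eta_\zeta\,d\nu(\zeta)
\]
is stationary. For a vertex $x$, the density $f_x=d\eta_x/d\eta_o$ is a product of $\eta_o$-independent factors, one for each edge of $[o,x]$. Each factor equals $m$ with probability $1/(m+1)$, and $1/m$ otherwise. It has mean $1$ and second moment $\chi=m-1+1/m$. In particular,
\begin{equation}\label{E:density}
|\log f_x|\leq|x|\log m,\qquad\int\sqrt{f_x}\,d\eta_o=\rho^{|x|},\quad\text{where }\rho=\frac{2\sqrt m}{m+1}.
\end{equation}

Consider the $\sigma$-algebra generated by the edges in the ball of radius $n$. On it, $\xi$ has density $M_n=\int f_{\zeta_n}d\nu(\zeta)$ with respect to $\eta_o$, where $\zeta_n$ is the $n$-th vertex on the ray from $o$ to $\zeta$. Two independent rays share their first $k$ edges with probability at most $(m+1)^{-k}$. Hence
\[
\int M_n^2\,d\eta_o\leq\sum_{k\geq0}\chi^k(m+1)^{-k}<\infty.
\]
The martingale $(M_n)$ is therefore bounded in $L^2$. So $\xi=M\eta_o$ with $M\in L^2(\eta_o)$, and $D(\xi\|\eta_o)<\infty$.

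\emph{Step 3: the entropy is not maximal.} By \eqref{E:density},
\[
D(s\xi\|\eta_o)=D(\xi\|s^{-1}\eta_o)\leq D(\xi\|\eta_o)+|so|\log m.
\]
Since $\xi=\E[W_n\xi]$, formula \eqref{E:golden} gives
\[
nh_\mu(X,\xi)=\E\,D(W_n\xi\|\xi)\leq\E\,D(W_n\xi\|\eta_o)\leq D(\xi\|\eta_o)+\E|W_no|\,\log m.
\]
Thus $h_\mu(X,\xi)\leq\ell\log m<h(G,\mu)$. By Step 1 and \cite[Theorem 9.2]{NS}, an amenable stationary space is a measure-preserving extension of the Poisson boundary, and so has maximal entropy. Hence $(X,\xi)$ is not amenable.

\emph{Step 4: the Koopman representation is tempered.} The measure $\xi$ is quasi-invariant and $\xi\ll\eta_o$. So $\pi_X$ is a subrepresentation of the Koopman representation $\pi$ of $(X,\eta_o)$. Let $G_0$ be the kernel of the homomorphism $G\to\Z$ with $a\mapsto0$ and $t\mapsto1$. As $G/G_0$ is amenable, $\pi$ is weakly contained in $\pi\otimes\lambda_{G/G_0}\cong\mathrm{Ind}_{G_0}^G(\pi|_{G_0})$. It therefore suffices to show that $\pi|_{G_0}$ is tempered.

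Let $u$ be a unit vector that depends on finitely many edges. It is fixed by a finite-index subgroup $L$ of $\la a\ra$, so $\varphi(s)=\la\pi(s)u,u\ra$ is a function on $G_0/L$. By \eqref{E:density}, $|\varphi(s)|\leq\|u\|_\infty^2\rho^{|so|}$. A geodesic from $o$ to a vertex of $G_0o$ has equally many upward and downward steps. Hence $G_0o$ has at most $\binom{2k}{k}(2m)^k\leq(8m)^k$ vertices at distance $2k$ from $o$, and none at odd distance. Since
\[
8m\rho^4=\frac{128m^3}{(m+1)^4}<1,
\]
we get $\varphi\in\ell^2(G_0/L)$.

We conclude as in \cite{CHH}. For $f\in\mathbb C[G_0]$ and $n\geq1$, the spectral theorem and Cauchy--Schwarz give
\[
\|\pi(f)u\|^{2n}\leq\sum_s(f^**f)^{*n}(s)\varphi(s)\leq\|\lambda_{G_0/L}(f)\|^{2n}\,\|\varphi\|_{\ell^2(G_0/L)}.
\]
Because $L$ is amenable, $\|\lambda_{G_0/L}(f)\|\leq\|\lambda_{G_0}(f)\|$. Letting $n\to\infty$, we obtain $\|\pi(f)u\|\leq\|\lambda_{G_0}(f)\|$. Such vectors $u$ are dense in the unit sphere, so $\pi|_{G_0}$ is tempered.
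\end{proof}

\begin{rem}
Theorems \ref{T:hyp} and \ref{T:main} now imply that $\partial\fT$ is not the Poisson boundary of the reflected walk. So both terms in the minimum of Theorem \ref{T:hyp} are needed.
\end{rem}

\section{Convolution entropy}\label{S:conv}

Let $p\geq2$, let $q$ be the conjugate exponent, and let $\lambda_q(\mu)$ denote left convolution by $\mu$ on $\ell^q(G)$, with spectral radius $r_q(\mu)$. By \cite{ALSW1}, the function $p\mapsto-p\log r_q(\mu)$ is increasing. Its limit is the \textbf{convolution entropy} $c=c(G,\mu)$, and $c\leq h(G,\mu)$.

We have $\|\lambda_q(\mu^{*n})\|\geq r_q(\mu)^n\geq e^{-nc/p}$, and the norm of a positive operator can be computed on non-negative vectors. So for all $n$ and $p$, there are probability measures $\eta,\eta'$ on $G$ such that
\begin{equation}\label{E:nearopt}
\Lambda:=\sum_{s,z\in G}\mu^{*n}(s)\,\eta(z)^{1/p}\,\eta'(s^{-1}z)^{1/q}\quad\text{satisfies}\quad-p\log\Lambda\leq nc+\frac1p.
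\end{equation}

\begin{thm}\label{T:conv}
We have $c(G,\mu)\geq\tau(G,\mu)$. Moreover, every non-empty compact metrizable $G$-space $K$ carries a stationary measure $\nu$ with $h_\mu(K,\nu)\leq c(G,\mu)$. Consequently, $c(G,\mu)=h(G,\mu)$ under (A), (B) or (C), and whenever $(G,\mu)$ has a unique Poisson boundary realization.
\end{thm}

\begin{proof}
Fix $n$, and let $\Phi_p=\Phi_{\eta,\eta'}$ with $\eta,\eta'$ as in \eqref{E:nearopt}. H\"older's inequality gives $\Lambda\leq\E\,\Phi_p(W_n)^{2/p}$. Since $-\log x\geq1-x$,
\[
nc+1/p\geq\E\bigl[p\bigl(1-\Phi_p(W_n)^{2/p}\bigr)\bigr].
\]
Let $p\to\infty$ along a sequence for which $\Phi_p$ converges to some $\Phi\in\overline\fA$. Fatou's lemma and Proposition \ref{P:variational} give $nc\geq\E[-2\log\Phi(W_n)]\geq F_n$. This proves the first assertion.

For the second, let $p$ be an integer and take $n=p$ in \eqref{E:nearopt}. Choose $(g_1,\dots,g_n,Z)$ at random according to the probability measure
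\[
\Lambda^{-1}\mu(g_1)\cdots\mu(g_n)\,\eta(z)^{1/p}\,\eta'\bigl((g_1\cdots g_n)^{-1}z\bigr)^{1/q},
\]
and put $Z_k=(g_1\cdots g_k)^{-1}Z$. Taking logarithms in this formula shows that $-p\log\Lambda=D_0+(p-1)D_n$, where
\[
D_0=D\bigl(\Law(g_{[1,n]},Z_0)\,\|\,\mu^{\otimes n}\otimes\eta\bigr),\qquad D_n=D\bigl(\Law(g_{[1,n]},Z_n)\,\|\,\mu^{\otimes n}\otimes\eta'\bigr).
\]

Fix $x_0\in K$. Let $\kappa_p$ and $\kappa_p'$ be the averages over $1\leq k\leq n$ of $\Law(g_k,Z_kx_0)$ and $\Law(g_k,Z_{k-1}x_0)$, respectively. Let $\nu_p$ and $\nu_p'$ be their marginals on $K$. Then $\|\nu_p-\nu_p'\|\leq2/n$, and $\kappa_p'$ is the image of $\kappa_p$ under $(s,x)\mapsto(s,sx)$.

Expand $D_0$ by the chain rule in the order $Z_0,g_1,\dots,g_n$. The variables preceding $g_k$ determine $Z_{k-1}$, so convexity gives $D_0\geq nD(\kappa_p'\|\mu\otimes\nu_p')$. The order $Z_n,g_n,\dots,g_1$ similarly gives $D_n\geq nD(\kappa_p\|\mu\otimes\nu_p)$. Hence
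\[
D(\kappa_p'\|\mu\otimes\nu_p')+(p-1)D(\kappa_p\|\mu\otimes\nu_p)\leq c+p^{-2}.
\]
Pass to a subsequence along which $\nu_p\to\nu$ weakly. By Pinsker's inequality, $\kappa_p\to\mu\otimes\nu$. Therefore $\kappa_p'\to\kappa'=\sum_s\mu(s)\,\delta_s\otimes s\nu$. Comparing the marginals on $K$, we see that $\mu*\nu=\nu$. By lower semicontinuity,
\[
h_\mu(K,\nu)=D(\kappa'\|\mu\otimes\nu)\leq c.
\]

Finally, $\tau(G,\mu)=h(G,\mu)$ under (A), (B) or (C). If $K$ is a uniquely stationary model of the Poisson boundary, then $h_\mu(K,\nu)=h(G,\mu)$. In either case, $c\geq h(G,\mu)$.
\end{proof}

By Theorem \ref{T:knownflag}, the last case includes all Zariski dense discrete subgroups of $\bG$. This completes the proof of Theorem \ref{T:intro-conv}.

\begin{rem}
The R\'enyi entropy of order $q$ of $\mu^{*n}$ is $-p\log\|\mu^{*n}\|_q$. It lies between $-p\log\|\lambda_q(\mu^{*n})\|$ and $H(W_n)$. So in every case of Theorem \ref{T:conv}, the lower and upper asymptotic R\'enyi entropies converge to $h(G,\mu)$ as $q\downarrow1$. This continuity problem was raised in \cite{GPT}, and it was treated under rapid decay and moment assumptions in \cite{Yao}.
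\end{rem}

\end{document}
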